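\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bU}{\mathbf U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Lines in polarized $K3$-surfaces of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any characteristic, a smooth $K3$-surface of degree at
least~$10$ contains at most $42$ lines. In degrees $12$, $14$, and~$16$, the
maxima are $36$, $42$, and~$35$. The last two exceed the complex ones and are
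attained only by the supersingular surfaces of Artin invariant~$1$ in
characteristics $2$ and~$3$, respectively. From degree~$18$ on, the number of
lines is at most~$30$, and neither this bound nor this threshold can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is algebraically closed, of characteristic $p\ge0$. We denote
by~$X$ a smooth $K3$-surface in a projective space, by~$h$ the class of its
hyperplane section, and by $d:=h^2$ its degree.

\subsection{Motivation}
How many lines can a smooth $K3$-surface of degree~$d$ contain? For quartics,
the answer is $64$ if $p\ne2,3$ (B.~Segre~\cite{Segre}, S.~Rams and
M.~Sch\"utt~\cite{RS64}), $112$ if $p=3$~\cite{RS112}, and $60$ if $p=2$
(A.~Degtyarev~\cite{Dss}). In higher degrees, the problem is solved
over~$\mathbb C$. Y.~Miyaoka~\cite{Miyaoka} proved the bound $24d/(d-4)$, and
Degtyarev~\cite{Dpol} found the exact maxima by a computer-aided classification.
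For $d=10$, $12$, $14$, $16$, they are $30$, $36$, $30$, $32$, and for $d\ge18$
they do not exceed~$28$.

A surface that is not supersingular lifts to characteristic~$0$ together with
its N\'eron--Severi lattice~\cite{LM}, so it obeys the complex bounds. For
supersingular surfaces, neither Miyaoka's inequality nor the classification
of~\cite{Dpol} is available. Rams and Sch\"utt~\cite{RS24} settled the very
large degrees: the number of lines is at most~$24$ if $p\ne2,3$ and $d>84$, at
most~$30$ if $p=3$ and $d>86$, and at most~$25$ if $p=2$ and $d>92$. In smaller
degrees, sporadic configurations appear. For instance, Degtyarev and
Rams~\cite{DR} have recently found an octic with $38$ lines in
characteristic~$5$, two more than is possible over~$\mathbb C$.

In this paper we treat all degrees $d\ge10$, with no restriction on~$p$. The
proofs do not use a computer.

\subsection{Principal results}
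Let $\Fn X$ be the \emph{Fano graph} of~$X$: its vertices are the lines in~$X$,
and its edges are the pairs of intersecting lines. The Artin invariant of a
supersingular surface is denoted by $\sigma(X)$, see Theorem~\ref{th.NS}.

\begin{theorem}[see \S\ref{s.proofs}]\label{th.main}
If $d\ge10$, then $|\Fn X|\le42$. More precisely, one has the following bounds:
\[
\begin{array}{rccccc}
d=&10&12&14&16&\ge18\\
|\Fn X|\le&40&36&42&35&30.
\end{array}
\]
They are sharp for $d=12$, $14$, $16$ and for all $d\ge22$ with
$d\equiv4\bmod6$.
\end{theorem}

Here, ``sharp'' means attained in some characteristic. The surface of
degree~$12$ with $36$ lines is the complex one found in~\cite{Dpol}, and
surfaces with $30$ lines in characteristic~$3$ appear in~\cite{RS24}. The two
other extremal cases are described by the next statements.

\begin{theorem}[see \S\ref{s.proofs}]\label{th.14}
A surface~$X$ of degree~$14$ with $42$ lines exists if and only if $p=2$. Any
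such surface is supersingular, $\sigma(X)=1$, and $\Fn X$ is the incidence graph
of the points and lines of $\PP^2(\F_4)$.
\end{theorem}

The surface in Theorem~\ref{th.14} and its $42$ rational curves are due to
I.~Dolgachev and S.~Kond\=o~\cite{DK}; what we prove is their extremality.

\begin{theorem}[see \S\ref{s.proofs}]\label{th.16}
A surface~$X$ of degree~$16$ with $35$ lines exists if and only if $p=3$. Any
such surface is supersingular, and $\sigma(X)=1$.
\end{theorem}

In particular, $d=18$ is the exact threshold for the characteristic free
bound~$30$, which was previously known for $d>92$. Both surfaces above violate
Miyaoka's inequality. We do not claim that Theorem~\ref{th.main} is sharp for
$d=10$ or for $d\ge18$ with $d\not\equiv4\bmod6$, and we do not consider sextics
or octics.

\subsection{Contents of the paper}
In \S\ref{S.K3}, we recall the necessary facts on $K3$-surfaces and attach a
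definite quadratic space to a genus one pencil. Graphs with short cycles or with
small valencies are dealt with in \S\ref{S.short}. The remaining graphs give
rise to pencils with a fiber of type $\mathrm I_0^*$, which are studied in
\S\ref{S.star}. The upper bounds are proved in \S\ref{S.bounds}, and the extremal
surfaces are exhibited in \S\ref{S.examples}.

Counting lines by means of a pencil supported on $\Fn X$, and sorting the graphs
by their girth and valency, are techniques of \cite{DIS,Dpol,Dss}. The Hodge
index theorem is used to bound the degree in \cite{Dpol,RS24}, and the
projections in \S\ref{s.V} are a variant of T.~Shioda's height
pairing~\cite{Shioda}.

\section{$K3$-surfaces}\label{S.K3}

\subsection{The N\'eron--Severi lattice}
The lattice $\NS(X)$ is even and hyperbolic, of rank at most~$22$. The surface
is \emph{supersingular} if the rank equals~$22$.

\begin{theorem}[see \cite{Artin,RuS}]\label{th.NS}
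If $X$ is supersingular, then $p>0$ and the discriminant group of $\NS(X)$ is
$(\Z/p)^{2\sigma}$, where $1\le\sigma=\sigma(X)\le10$. If $p$ is odd, every even
hyperbolic lattice of rank~$22$ with such a discriminant group is the
N\'eron--Severi lattice of a $K3$-surface in characteristic~$p$.
\end{theorem}

A line~$l$ has $l^2=-2$ and $l\cdot h=1$, and the product of two distinct lines
is $0$ or~$1$. Conversely, by the Riemann--Roch theorem, every class of
square~$-2$ and degree~$1$ is represented by a line.

\begin{theorem}[see \cite{SD}]\label{th.SD}
Let $Y$ be a $K3$-surface in characteristic $p\ne2$, and let $h\in\NS(Y)$,
$h^2\ge10$. Assume that no class $r\in\NS(Y)$ has
\begin{equation}\label{eq.bad}
(r^2,\,r\cdot h)=(-2,0),\quad(0,1),\quad\text{or}\quad(0,2).
\end{equation}
Then the image of~$h$ under a suitable isometry of $\NS(Y)$ is very ample.
\end{theorem}

From now on, we assume that $d\ge10$ and abbreviate $N:=|\Fn X|$. The valency of
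a vertex $l\in\Fn X$ is denoted by $\val l$.

\subsection{Genus one pencils \rm(see \cite{RuS} and \cite[\S3.3]{Dss})}
\label{s.pencils}
Let $\Sigma\subset\Fn X$ be an induced subgraph that is an affine Dynkin
diagram. Its fundamental cycle~$F$ is a fiber of a genus one pencil
$X\to\PP^1$. All fibers have the same degree $k:=F\cdot h$, and
\[
N=f+n,
\]
where $f$ is the number of lines in the fibers and $n$ is the number of lines
outside~$\Sigma$ that are adjacent to~$\Sigma$. A fiber is called
\emph{complete} if all its components are lines. An incomplete fiber contains at
most $k-2$ lines.

If the pencil is elliptic, the Euler characteristics of its singular fibers add
up to at most~$24$. The Euler characteristic of a complete fiber of type
$\mathrm I_k$ is~$k$; that of any other singular fiber is strictly greater than
the number of lines in it. In particular, $f\le24$.

If the pencil is quasi-elliptic, then either $p=2$ and the reducible fibers are
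of types $\mathrm{III}$, $\mathrm I_{2j}^*$, $\mathrm{III}^*$, $\mathrm{II}^*$,
or $p=3$ and they are of types $\mathrm{IV}$, $\mathrm{IV}^*$, $\mathrm{II}^*$.
The numbers~$m_i$ of their components satisfy $\sum(m_i-1)=20$. Hence, $f-20$
does not exceed the number of complete fibers.

\subsection{The space $V$}\label{s.V}
Given a pencil as above, consider the space
\[
V:=(F^\perp/\Z F)\otimes\Q,\qquad\langle x,y\rangle:=-2k^2\,x\cdot y.
\]
It is positive definite and $\dim V\le20$. We call
$\|x\|^2:=\langle x,x\rangle$ the \emph{norm} of~$x$. Distinct fibers span
orthogonal subspaces of~$V$. The lines of an incomplete fiber are linearly
independent, and those of a complete fiber satisfy exactly one relation.

To a class $s\in\NS(X)$ we assign the vector
\[
u(s):=s-\frac{s\cdot F}{k}\,h\in V.
\]
If $s,s'$ are lines, possibly equal, and $e:=s\cdot F$, $e':=s'\cdot F$, then
\begin{equation}\label{eq.u}
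\langle u(s),u(s')\rangle=-2k^2\,s\cdot s'+2k(e+e')-2dee'.
\end{equation}
The \emph{coordinate} of $x\in V$ at a line~$l$ contained in a fiber is the
number $k\,x\cdot l$. Thus, the coordinate of $u(s)$ is $k\,s\cdot l-s\cdot F$.
The coordinates determine the orthogonal projections of~$x$ to the subspaces
spanned by such lines. Inverting the Cartan matrices, we obtain the following
rules.
\begin{enumerate}
\item[(P1)] The projection to the span of pairwise disjoint lines, at which $x$
has coordinates~$\xi_i$, has norm $\sum\xi_i^2$.
\item[(P2)] The projection to the span of two intersecting lines, at which $x$
has coordinates $\xi,\eta$, has norm $\frac43(\xi^2+\xi\eta+\eta^2)$.
\item[(P3)] Let a complete fiber be a cycle of $k$ lines, and let two sections
$s,s'$ meet it in lines at distance~$j$. Then the product of the projections of
$u(s)$ and $u(s')$ to the span of this fiber is
$G_k(j):=\frac16k(k^2-1)-kj(k-j)$.
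\end{enumerate}
We have $G_3(0)=4$ and
\[
G_5(j)=20,\ 0,\ -10,\qquad G_6(j)=35,\ 5,\ -13,\ -19
\]
for $j=0,1,\ldots$, respectively.

\section{Short cycles and small valencies}\label{S.short}

\subsection{Short cycles}
We start with a bound on the number of lines that are not in the fibers.

\begin{lemma}\label{lem.n}
For any pencil as in \S\ref{s.pencils}, one has $n(d-2k)\le2k^2$.
\end{lemma}

\begin{proof}
Assume that $n>0$. Let $S$ be the sum of the $n$ lines, and let
$e:=S\cdot F\ge n$. By~\eqref{eq.u}, we have
$0\le\|u(S)\|^2\le4k^2n+4kne-2de^2$. Hence, $d\le2k+2k^2/n$.
\end{proof}

\begin{proposition}\label{prop.cycles}
Let $g$ be the girth of $\Fn X$.
\begin{enumerate}
\item If $g=3$, then $N\le30$.
\item If $g=4$, then $N\le40$, $32$, $29$ for $d=10$, $d=12$, $d\ge14$,
respectively.
\item If $g=5$, then $N\le36$, $32$, $30$ for $d=14$, $d=16$, $d\ge18$,
respectively.
\end{enumerate}
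\end{proposition}

\begin{proof}
Take for~$\Sigma$ a shortest cycle, so that $k=g$. If the pencil is elliptic,
all bounds follow from Lemma~\ref{lem.n} and the inequality $f\le24$.

Otherwise, $g=p=3$. As the fibers have degree~$3$, there are ten reducible ones,
all complete and of type $\mathrm{IV}$; thus, $f=30$. Let $s$ be a line with
$e:=s\cdot F>0$. Then $\|u(s)\|^2=36+12e-2de^2$, which forces $e=1$. Now, (P3)
gives us $48-2d\ge10\,G_3(0)=40$, contrary to $d\ge10$. Hence, $n=0$.
\end{proof}

\subsection{Small valencies}
The next statement refines the argument of \cite[\S5.2]{Dss}, where the
bound~$31$ is obtained for quartics.

\begin{proposition}\label{prop.cubic}
If $\val l\le3$ for all $l\in\Fn X$, then $N\le30$.
\end{proposition}

\begin{proof}
If $\Fn X$ contains no affine Dynkin diagram, the intersection matrix of the
lines is negative definite and $N\le21$. Triangles are covered by
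Proposition~\ref{prop.cycles}. If the girth is $4$, $5$, or~$6$, a shortest
cycle defines an elliptic pencil with $n\le6$. Thus, assume that there are no
cycles of length less than~$7$.

Two adjacent trivalent vertices and their neighbors form a diagram
$\tilde D_5$. It defines an elliptic pencil with $k=8$ and $n\le8$. The other
fibers have total Euler characteristic at most~$17$. They cannot contain $17$
lines, since then they would all be of type $\mathrm I_8$. Hence, $f\le22$ and
$N\le30$.

If no two trivalent vertices are adjacent, choose~$\Sigma$ with $k$ minimal.
Since $k\ge7$, a complete fiber of a quasi-elliptic pencil has at least seven
components, and there are at most three such fibers. Therefore, $f\le24$ in any
case, and it suffices to show that $n\le6$. Observe that two trivalent vertices
at distance~$j$ give rise to a diagram $\tilde D_{j+4}$ or to a cycle of length
at most $j+5$. By the minimality,
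\begin{equation}\label{eq.min}
k\le2j+6.
\end{equation}
If $\Sigma$ is a cycle and $n\ge7$, there are two trivalent vertices with
$2\le j\le k/7$, contrary to~\eqref{eq.min}. Otherwise, $\Sigma$ is
$\tilde D_i$, $i\ge6$, or $\tilde E_6$, $\tilde E_7$, $\tilde E_8$, and
$k=2i-2$, $12$, $18$, $30$, respectively. By~\eqref{eq.min}, a vertex that is
bivalent in~$\Sigma$ is bivalent in $\Fn X$, so that the other lines can only be
attached to the ends of~$\Sigma$. A diagram $\tilde E_i$ has three ends, whence
$n\le6$. The four ends of $\tilde D_i$ are adjacent to trivalent vertices, whence
$n\le4$.
\end{proof}

\section{Star pencils}\label{S.star}

In this section, we assume that $\Fn X$ has no cycles of length $3$ or~$4$. We
let
\[
\eps:=2d-24.
\]

\subsection{The setup}\label{s.setup}
A \emph{star} is a subgraph $\tilde D_4\subset\Fn X$; it consists of a
\emph{center}~$c$ and four \emph{leaves}. A star~$\Sigma$ defines a \emph{star
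pencil}, with $k=6$. The other neighbors of~$c$ are bisections of this pencil,
and the other neighbors of the leaves are sections. Below, the words
\emph{section} and \emph{bisection} refer to these lines only. If $m$ is the
number of sections, then
\[
n=m+\val c-4,\qquad m=\sum_{\text{leaves }l}(\val l-1).
\]
Each complete fiber is a star or a hexagon; we denote their numbers by $a\ge1$
and~$q$, respectively.

In every star fiber, a section meets one leaf. A bisection meets the center, as
there are no quadrangles. The coordinates at the four leaves are
$(5,-1,-1,-1)$, up to order, and $(-2,-2,-2,-2)$, respectively. Hence,
\eqref{eq.u} and (P1) give us Table~\ref{tab}. There, $s\ne s'$ are sections,
$b\ne b'$ are bisections, and $w(\cdot)$ is the component of $u(\cdot)$
orthogonal to~$\Sigma$. In the third column, the leaves are those of the star
fiber in question; in the last one, they are those of~$\Sigma$.

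\begin{table}[ht]
\caption{Products in a star pencil}\label{tab}
\centering
$\begin{array}{l|c|c|c}
\text{pair}&\langle u,u\rangle&\text{projections to a star}&\langle w,w\rangle\\
\hline
s,s&144-\eps&28&116-\eps\\
s,s'\text{, same leaf}&-\eps&28&-28-\eps\\
s,s'\text{, distinct leaves}&-\eps-72\,s\cdot s'&-8&8-\eps-72\,s\cdot s'\\
s,b&-12-2\eps-72\,s\cdot b&-4&-8-2\eps-72\,s\cdot b\\
b,b&96-4\eps&16&80-4\eps\\
b,b'&-48-4\eps&16&-64-4\eps
\end{array}$
\end{table}

Let $S$ be the sum of all sections. The coordinates of $u(S)$ at the leaves of a
star fiber are $6m_i-m$, where $m_i$ is the number of sections through the
$i$-th leaf. They add up to~$2m$, so that the projection to this fiber has norm
at least~$m^2$, with equality only if all $m_i$ are equal. Therefore,
\begin{equation}\label{eq.S}
am^2\le\|u(S)\|^2\le144m-\eps m^2,\qquad\text{and}\qquad m(\eps+a)\le144.
\end{equation}

\subsection{Valencies}
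The positivity of~$V$ bounds the valency of a line and those of its neighbors.

\begin{lemma}\label{lem.val}
The valency of a line is at most $7$, $6$, $5$ for $d=10$, $d=12$, $d\ge14$,
respectively. The neighbors of a line of valency~$5$ have valency at most~$4$ if
$d=16$, and at most~$3$ if $d\ge18$.
\end{lemma}

\begin{proof}
If $B$ is a sum of $j$ bisections and $T$ is a sum of $j$ sections through the
same leaf, then
\begin{equation}\label{eq.sums}
\|w(B)\|^2=j\bigl(144-j(64+4\eps)\bigr),\qquad
\|w(T)\|^2=j\bigl(144-j(28+\eps)\bigr).
\end{equation}
The first identity implies the first statement. Now, let $\val c=5$, and let $b$
be the bisection. We have $\langle w(T),w(b)\rangle\le-j(8+2\eps)$. If $\eps\ge8$
and $j=4$, then $\|w(T)\|^2\le0$, whereas this product is negative. If
$\eps\ge12$ and $j=3$, the norms of $w(T)$ and $w(b)$ are at most $72$ and~$32$
and their product is at most $-96$, contrary to the Cauchy--Schwarz inequality.
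\end{proof}

\subsection{Lines in the fibers}
Elliptic and quasi-elliptic pencils are treated separately. In both cases, a
single section imposes an arithmetical restriction on the degree.

\begin{lemma}\label{lem.elliptic}
For an elliptic star pencil, one of the following holds:
\begin{itemize}
\item $(a,q)=(1,3)$ and $f=23$;
\item $(a,q)=(2,2)$ and $f=22$;
\item $(a,q)=(3,1)$ or $(1,2)$ and $f=21$;
\item $f\le20$.
\end{itemize}
If $q=0$ and $f=20$, then $a=4$. If $f=23$ and $m>0$, then $d=16$.
\end{lemma}

\begin{proof}
Stars and hexagons have Euler characteristic~$6$, and an incomplete fiber
contains at most four lines. Hence, $a+q\le4$ and
\[
f\le5a+6q+\bigl\lfloor\tfrac45(24-6a-6q)\bigr\rfloor.
\]
This proves all statements but the last one.

Let $f=23$, and let $s$ be a section. The component of $u(s)$ orthogonal to the
four complete fibers has norm $144-\eps-28-3\cdot35=11-\eps$. Thus, $d\le16$.
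This norm is not zero, so that $\dim V=20$ and $X$ is supersingular. Modulo
rational squares, $|\det\NS(X)|$ is the determinant of the form $-x\cdot y$
on~$V$, which is
\[
4\cdot6^3\cdot\frac{11-\eps}{72}=180,\ 132,\ 84,\ 36
\quad\text{for}\quad d=10,\ 12,\ 14,\ 16.
\]
By Theorem~\ref{th.NS}, it must be a square.
\end{proof}

\begin{lemma}\label{lem.quasi}
For a quasi-elliptic star pencil, one has $p=2$ and $f\le20+a\le25$. If $m>0$
and $d\ne14$, then $a\le4$; furthermore, $f\le20+a-t_d$, where
\[
t_{10}=1,\qquad t_{12}=6,\qquad t_{16}=t_{20}=4,\qquad t_{18}=2.
\]
\end{lemma}

\begin{proof}
Since there is a fiber of type $\mathrm I_0^*$, we have $p=2$. Since $k=6$, the
reducible fibers are $a$ stars and $20-4a$ fibers of type $\mathrm{III}$, and
together they span~$V$. A fiber of type $\mathrm{III}$ contains at most one line.
If $t$ of these fibers contain none, then $f=20+a-t$.

Let a section~$s$ meet the $i$-th fiber of type $\mathrm{III}$ in a component of
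degree~$j_i$. The projection of $u(s)$ to this fiber has norm $(6-j_i)^2$.
Hence, $144-\eps=28a+\sum(6-j_i)^2$, that is,
\[
\sum_i\bigl((6-j_i)^2-1\bigr)=148-2d-24a.
\]
If $a=5$, the sum is empty and $d=14$. In general, a fiber with a line
contributes $0$ or~$24$, and each of the $t$ other fibers contributes $3$, $8$,
or~$15$. Thus, $148-2d$ is congruent modulo~$24$ to a sum of $t$ terms, each
equal to $3$, $8$, or~$15$.

For $d=10$, it follows that $t\ge1$. If $3\mid d$, the sum is $1\bmod3$, and at
least two terms equal~$8$. If $4\mid d$, the sum is $4\bmod8$, and at least four
terms are odd.
\end{proof}

\section{The upper bounds}\label{S.bounds}

In the proofs of this section, we assume that $N\ge31$. By
Proposition~\ref{prop.cubic}, the maximal valency~$v$ of a line is then at
least~$4$. Due to Proposition~\ref{prop.cycles}, we can also assume that the
girth of $\Fn X$ is at least~$5$, and at least~$6$ if $d\ge14$. Every star pencil
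has a section, as otherwise $N\le25+3$. Unless stated otherwise, we use a star
whose center~$c$ has valency~$v$, so that
\begin{equation}\label{eq.n}
n\le12\quad\text{if }v=4,\qquad n\le17\quad\text{if }v=5.
\end{equation}

If the girth is at least~$6$, the sections are pairwise disjoint. In this case,
a pencil with a bisection has $q=0$, because a line meeting a hexagon twice
creates a cycle of length at most~$5$.

\subsection{Degree $10$}
Here, the lines of large valency are controlled by a linear relation.

\begin{proposition}\label{prop.10}
If $d=10$, then $N\le40$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem.elliptic} and~\ref{lem.quasi}, we have $f\le23$. In view
of~\eqref{eq.n}, we can assume that $v\ge6$.

No line has valency exactly~$6$. Indeed, if $l_1,\ldots,l_6$ are neighbors of a
line~$l$, then the class $r:=h-3l-l_1-\dots-l_6$ satisfies $r^2=-2$,
$r\cdot h=r\cdot l=1$, and $r\cdot l_i=0$; hence, it is a seventh neighbor.

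Thus, $c$ has seven neighbors $l_1,\ldots,l_7$. The class
$h-3c-l_1-\dots-l_7$ is isotropic and orthogonal to~$h$; hence, it vanishes. It
follows that every other line meets exactly one of the~$l_i$, and
$N=1+\sum\val l_i$. Suppose that three of the~$l_i$ have valency~$7$, and take
the four others for the leaves. Then $f=5+3\cdot6=23$. Besides, $a=1$, since the
center of another star fiber would meet all three bisections. This contradicts
Lemma~\ref{lem.elliptic} or Lemma~\ref{lem.quasi}. Therefore,
$N\le1+2\cdot7+5\cdot5=40$.
\end{proof}

\subsection{Degree $12$}
In this case, $\eps=0$, and every star pencil has $f\le22$. If the pencil is
quasi-elliptic, then $f\le18$.

\begin{lemma}\label{lem.12.six}
If $d=12$ and $v=6$, then $N\le36$.
\end{lemma}

\begin{proof}
If all neighbors of~$c$ have valency at most~$4$, then $n\le14$ and $N\le36$.
Otherwise, take a neighbor~$l$ of valency at least~$5$ for one of the leaves. Let
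$T$ be the sum of four sections through~$l$, and let $B$ be the sum of the two
bisections. By~\eqref{eq.sums} and Table~\ref{tab},
\[
\|w(T)\|^2=128,\qquad\|w(B)\|^2=32,\qquad\langle w(T),w(B)\rangle\le-64.
\]
Hence, $w(T)+2w(B)=0$. For a fifth section~$s$ through~$l$, the vector $w(s)$
would have negative product with both summands. Thus, $\val l=5$; in particular,
all neighbors of~$c$ have valency at most~$5$.

Let $l'\notin\Sigma$ be a line in a fiber. The coordinate of $w(T)+2w(B)$ at~$l'$
vanishes, which means that $T\cdot l'+2B\cdot l'=2$. Since there are no
quadrangles, $T\cdot l'\le1$, and we conclude that $l'$ meets a bisection.
Therefore, $f\le5+2\cdot4$. As $n\le18$, we obtain $N\le31$.
\end{proof}

\begin{lemma}\label{lem.12.pentagon}
If $d=12$, $v\le5$, and $\Fn X$ has girth~$5$, then $N\le36$.
\end{lemma}

\begin{proof}
Suppose that $N\ge37$ and consider the elliptic pencil defined by a pentagon, so
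that $k=5$. The $n\le15$ lines that are not in the fibers are sections, and
$f\ge22$. With $i$ pentagons among the fibers, one has
$f\le5i+\lfloor\frac34(24-5i)\rfloor$. Hence, $i=4$, there are two or three
\emph{extra} lines in the incomplete fibers, and $n\ge14$.

By~\eqref{eq.u}, distinct sections $s,s'$ have $\|u(s)\|^2=96$ and
$\langle u(s),u(s')\rangle=-4-50\,s\cdot s'$. The component of $u(s)$ orthogonal
to the pentagons has norm $96-4\cdot20=16$. If $s$ met an extra line, the
projection of $u(s)$ to the span of this and another extra line would have norm
at least~$17$, see (P1) and~(P2). Thus, all sections are disjoint from the extra
lines.

The sum~$S$ of all sections has $\|u(S)\|^2\le100n-4n^2$. If two extra lines
intersected, (P2) would give us $\|u(S)\|^2\ge4n^2$ and $n\le12$. Three extra
lines could only form a chain in a fiber of type $\mathrm I_4$. Hence, there are
exactly two extra lines, they are disjoint, and $n=15$.

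Choose three sections through the same line of a pentagon. Consider the
components of their vectors $u(\cdot)$ orthogonal to all lines in the fibers.
They lie in a space of dimension at most $20-16-2=2$ and have norm~$14$. Their
pairwise products are of the form
\[
-4-20-G_5(j_1)-G_5(j_2)-G_5(j_3)-2\in\{-26,-16,-6,4\},
\]
where $j_1,j_2,j_3>0$ are the distances in the three other pentagons. By the
Cauchy--Schwarz inequality, only $-6$ and~$4$ can occur. Then the Gram matrix is
strictly diagonally dominant and the three vectors are linearly independent,
which is a contradiction.
\end{proof}

\begin{proposition}\label{prop.12}
If $d=12$, then $N\le36$.
\end{proposition}

\begin{proof}
Suppose that $N\ge37$. By~\eqref{eq.n} and the two lemmas above, $v=5$ and the
girth is at least~$6$. Then $q=0$ and $f\ge20$. By Lemmas~\ref{lem.elliptic}
and~\ref{lem.quasi}, the pencil is elliptic, $a=4$, $f=20$, and $m=16$.

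Take the bisection and four sections through the same leaf of~$\Sigma$. In each
of the three other stars, these sections meet distinct leaves. The components of
the five vectors $u(\cdot)$ orthogonal to the four stars have norm
$144-4\cdot28=96-4\cdot16=32$. Their products are $-28+3\cdot8=-4$ for two
sections and $-12+4\cdot4=4$ for a section and the bisection, these lines being
disjoint. Hence, the five components are linearly independent. However, they lie
in a space of dimension at most $20-16=4$.
\end{proof}

\subsection{Degrees $14$ and $16$}
Given a star pencil, denote by $L_0\subset\NS(X)$ the lattice generated by one
section and the lines of the complete fibers. It is the sum of a hyperbolic
plane and a root lattice, and $|\det L_0|=4^a6^q$. Two sections congruent
modulo~$L_0$ meet the same line in each complete fiber. Since there are no
quadrangles, it follows that \emph{distinct sections are distinct modulo~$L_0$
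whenever $a+q\ge2$}.

\begin{proposition}\label{prop.14}
If $d=14$, then $N\le42$. If $N=42$, then $p=2$, the surface is supersingular,
$\sigma(X)=1$, and $\Fn X$ is the incidence graph of $\PP^2(\F_4)$.
\end{proposition}

\begin{proof}
We have $v\le5$ by Lemma~\ref{lem.val}; hence, $N=f+n\le25+17$.

If $N=42$, then $v=5$, and $f=25$, $m=16$ for every star whose center has
valency~$5$. Thus, all neighbors of a line of valency~$5$ also have valency~$5$.
A $5$-regular graph of girth at least~$6$ has at least $2(1+4+16)=42$ vertices,
with equality only for the incidence graph of the projective plane of order~$4$.
Since $f=25$, the pencil is quasi-elliptic, $p=2$, and $a=5$. Finally, $L_0$ has
rank~$22$ and index at least~$16$ in $\NS(X)$, so that
$|\det\NS(X)|\le4^5/16^2=4$.
\end{proof}

\begin{proposition}\label{prop.16}
If $d=16$, then $N\le35$. If $N=35$, then $p=3$, the surface is supersingular,
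and $\sigma(X)=1$.
\end{proposition}

\begin{proof}
If $v=5$, then $q=0$ and $f\le20$, whereas $n\le13$ by Lemma~\ref{lem.val}. If
$v=4$, then $f\le23$ and $n\le12$. This proves the bound.

Let $N=35$, so that $v=4$, $(a,q)=(1,3)$, and $m=12$. Each leaf meets three
sections. Each line of a hexagon meets at most two sections, hence exactly two.
The component $z(s)$ of $u(s)$ orthogonal to the complete fibers has norm~$3$
and lies in a space of dimension~$1$. For the sum~$S$ of all sections, we have
$\|u(S)\|^2=144\cdot12-8\cdot12^2=576$. The projection of $u(S)$ to the star has
norm~$144$, and those to the hexagons vanish. Hence,
$\|z(S)\|^2=432=3\cdot12^2$, and all twelve vectors $z(s)$ are equal.

It follows that all sections belong to the primitive hull~$L$ of~$L_0$, and
$[L:L_0]\ge12$. The square of this index divides $|\det L_0|=864$; hence, the
index is~$12$ and $|\det L|=6$. The component of~$h$ orthogonal to~$L$ is
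$-6z(s)$, and its self-intersection is $-\frac32$. Thus, $L+\Z h$ has rank~$22$
and determinant~$-9$, and it remains to apply Theorem~\ref{th.NS}.
\end{proof}

\subsection{Degrees $d\ge18$}
The inequality~\eqref{eq.S} suffices in all cases but the following two.

\begin{lemma}\label{lem.18}
Assume that $d=18$, $v=4$, and the girth is at least~$6$. Then there is no
elliptic star pencil with $(a,q)=(2,2)$ and $m\ge7$, and none with
$(a,q)=(1,2)$, $f=21$, and $m=10$.
\end{lemma}

\begin{proof}
Let $z(\cdot)$ be the component of $u(\cdot)$ orthogonal to~$\Sigma$ and to the
two hexagons. For sections $s,s'$ through distinct leaves of~$\Sigma$, we have
\begin{equation}\label{eq.z}
\|z(s)\|^2=34,\qquad\langle z(s),z(s')\rangle=-4-G_6(j_1)-G_6(j_2),
\end{equation}
where $j_1,j_2$ are the distances between the two sections in the hexagons.

In the first case, some two sections have $j_1=0$. They meet distinct leaves in
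both stars, and $\langle z(s),z(s')\rangle\le-20$. Subtracting the projections to
the second star, we obtain two vectors of norm~$6$ with product at most $-12$,
which is impossible.

In the second case, the sum~$S$ of all sections has $\|u(S)\|^2=240$. The
projection of $u(S)$ to~$\Sigma$ has norm at least $8^2+8^2+2^2+2^2=136$. A line
of a hexagon meets at most two sections, and ten of these twelve places are
occupied. Since the uniform distribution has zero projection, the projection of
$u(S)$ to a hexagon has norm $70+2G_6(j)\ge32$, where $j$ is the distance between
the two vacant places. Hence,
\begin{equation}\label{eq.40}
\|z(S)\|^2\le40.
\end{equation}
The incomplete fibers contain four lines. If one of them meets $y$ sections, the
coordinate of $z(S)$ at this line is $6y-10$; by~\eqref{eq.40}, $y=1$ or~$2$. As
these fibers have total Euler characteristic at most~$6$, the four lines form a
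chain in $\mathrm I_5$, or two chains in $\mathrm I_4+\mathrm I_2$ or
$\mathrm I_3+\mathrm I_3$.

Suppose that three of them form a chain $l_1,l_2,l_3$, and let $s$ be a section
through~$l_2$. The projection of $z(s)$ to their span is
$-\frac1{12}(3l_1+8l_2+3l_3)$. It has norm~$34$ and, hence, equals $z(s)$. Its
product with the fourth line~$l_4$ is $0$ or~$-\frac14$. On the other hand,
$z(s)\cdot l_4=s\cdot l_4-\frac16$, and we have a contradiction.

Thus, the four lines form two intersecting pairs; let $l,l'$ be one of them. By
(P2) and~\eqref{eq.40}, the coordinates of $z(S)$ at $l,l'$ are not $(-4,-4)$.
Hence, we can assume that there are two sections $s_1,s_2$ through~$l$ and a
section~$s_3$ through~$l'$. They meet distinct leaves of~$\Sigma$, due to the
assumption on the girth. The projection of $z(s_i)$ to the span of $l,l'$ has
norm~$28$. Therefore, $s_i$ is disjoint from the other pair, the projection to
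which has norm~$4$, and the component orthogonal to both pairs has norm~$2$.
The products of the projections to the span of all four lines are $28+4$ for
$s_1,s_2$ and $4+4$ for $s_i,s_3$, $i=1,2$. Thus,
\[
\langle z(s_1),z(s_2)\rangle\ge30,\qquad
6\le\langle z(s_i),z(s_3)\rangle\le10,\quad i=1,2.
\]
By~\eqref{eq.z}, we have $j_1=j_2=3$ for the first pair and
$\{j_1,j_2\}=\{1,3\}$ for the two others. However, three vertices of a hexagon
cannot be at pairwise odd distances.
\end{proof}

\begin{proposition}\label{prop.18}
If $d\ge18$, then $N\le30$.
\end{proposition}

\begin{proof}
By~\eqref{eq.S}, we have $m\le8$ if $d=20$ and $m\le6$ if $d\ge22$.

Let $v=5$. By Lemma~\ref{lem.val}, the neighbors of~$c$ have valency at most~$3$.
Hence, $n=m+1\le9$; besides, $a\le3$, as the bisection meets the center of each
star fiber. Since $q=0$, Lemmas~\ref{lem.elliptic} and~\ref{lem.quasi} give us
$f\le21$ for $d=18$, $20$ and $f\le23$ for $d\ge22$. In both cases, $N\le30$.

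Let $v=4$, so that $n=m$. By the same lemmas, $f\le22$ if $d=20$ and $f\le24$ if
$d\ge22$, which is enough. Thus, assume that $d=18$. Then $m\le11$
by~\eqref{eq.S}. For $m=11$, we would have $\|u(S)\|^2\le132$, whereas the
projection to~$\Sigma$ has norm at least $3\cdot7^2+1=148$. Hence, $m\le10$.
Again by~\eqref{eq.S}, we have $m\le9$ if $a=3$, and $m\le8$ if $a=4$, since nine
sections cannot be distributed evenly among four leaves.

If the pencil is quasi-elliptic, then $f\le18+a$ and $N\le30$. If it is elliptic
and $N\ge31$, then Lemma~\ref{lem.elliptic} leaves only the two cases excluded by
Lemma~\ref{lem.18}.
\end{proof}

\section{Extremal surfaces}\label{S.examples}

In this section, root lattices are positive definite, $W(j)$ is the lattice~$W$
with the form multiplied by~$j$, and $\bU$ is the hyperbolic plane.

\subsection{Forty-two lines in characteristic $2$}\label{s.42}
According to~\cite{DK}, the equations
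\[
x_0^2y_0+x_1^2y_1+x_2^2y_2=x_0y_0^2+x_1y_1^2+x_2y_2^2=0
\]
define a smooth $K3$-surface in $\PP^2\times\PP^2$. Its degree in the Segre
embedding is $2+2\cdot5+2=14$. If $x\in\PP^2(\F_4)$, the second equation is the
square of the first one, and the fiber over~$x$ is a line. The two projections
give us $21+21$ lines.

\subsection{Thirty-five lines in characteristic $3$}\label{s.35}
Let $R:=\bD_4\oplus\bA_5^3$. Its discriminant group is
$(\Z/2)^2\oplus(\Z/6)^3$. The minimal square of a vector in a nonzero class
of~$\bD_4$ is~$1$, and that in the class $i=0,\ldots,5$ of~$\bA_5$ is $i(6-i)/6$.
Let $\chi_1,\chi_2,\chi_3$ be the three nonzero homomorphisms
$(\Z/2)^2\to\Z/2$, and consider the subgroup of order~$12$
\[
K:=\bigl\{(g;\,3\chi_1(g)+2j,\,3\chi_2(g)+2j,\,3\chi_3(g)+2j)\bigm|
g\in(\Z/2)^2,\ j\in\Z/3\bigr\}.
\]
The minimal square in each nonzero class $\tau\in K$ is
\[
1+\tfrac32+\tfrac32=3\cdot\tfrac43=1+\tfrac56+\tfrac56+\tfrac43=4.
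\]
In particular, $K$ is isotropic. The class $\gamma:=(0;3,3,3)$ is orthogonal
to~$K$ and has square $\frac92\bmod2\Z$. Let $W$ be the extension of
$R\oplus\Z\nu$, $\nu^2=6$, by $K$ and $\gamma+\frac12\nu$. This is an even
lattice of determinant $864\cdot6/24^2=9$. Its discriminant group is annihilated
by~$6$; hence, it is $(\Z/3)^2$.

\emph{All roots of~$W$ lie in~$R$.} Indeed, there are none in the nonzero classes
of~$K$. Any other root outside~$R$ would be of the form $x\pm\frac12\nu$ with
$x\in R^\vee$ and $x^2=\frac12$, whereas the minimum of $R^\vee$ is~$\frac56$.

By Theorem~\ref{th.NS}, the lattice $\Lambda:=\bU\oplus W(-1)$ is the
N\'eron--Severi lattice of a $K3$-surface in characteristic~$3$. Choose a basis
$F,s_0$ of~$\bU$ with $F^2=0$, $F\cdot s_0=1$, and $s_0^2=-2$. Fix simple roots
in~$R$, and let $\rho\in R^\vee$ be the Weyl vector. Its class is~$\gamma$, and
its square is $14+3\cdot\frac{35}2$. Hence,
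\[
h:=6s_0+13F-\rho+\tfrac12\nu\in\Lambda,\qquad
h^2=84-\tfrac{133}2-\tfrac32=16.
\]
The following $35$ classes have square~$-2$ and degree~$1$:
\begin{itemize}
\item the $19$ simple roots of~$R$ and the four classes $F-\theta$, where
$\theta$ is the highest root, of height~$5$, of a summand of~$R$;
\item the class~$s_0$ and the eleven classes $s_0+2F-\omega_\tau$, where
$\omega_\tau$ is the shortest dominant weight in a class $\tau\in K$,
$\tau\ne0$.
\end{itemize}
For the last classes, note that the product of $\rho$ and~$\omega_\tau$
in~$R^\vee$ is $3\omega_\tau^2=12$. The first $23$ classes form a star and three
hexagons.

\begin{lemma}\label{lem.ample}
No class $r\in\Lambda$ satisfies~\eqref{eq.bad}.
\end{lemma}

\begin{proof}
Let $r$ be such a class. We can assume that $e:=r\cdot F\ge0$: a root can be
replaced by its opposite, and for an isotropic class of positive degree the
inequality is automatic. If $e=0$, then either $r\in\Z F$ and $6\mid r\cdot h$,
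or $r$ is a root of~$R$ modulo~$F$ and $r\cdot h$ is congruent modulo~$6$ to the
height of this root, which is not divisible by~$6$. Both cases
contradict~\eqref{eq.bad}.

Let $e>0$. The formulas of \S\ref{s.V} are purely numerical and apply
to~$\Lambda$, with $k=6$. We have
\[
\|u(r)\|^2=-72r^2+24e\,r\cdot h-32e^2.
\]
Hence, either $e=2$ and $\|u(r)\|^2\le16$, or $e=1$ and $\|u(r)\|^2\le112$. All
coordinates of $u(r)$ are congruent to $-e$ modulo~$6$.

If $e=2$, we apply (P1) to the four leaves and three alternate vertices of each
hexagon and obtain $\|u(r)\|^2\ge13\cdot4$.

If $e=1$, then $r$ has odd product with one of the leaves, and the projection to
the star has norm at least $25+3=28$. Each hexagon has a vertex with coordinate
at least~$5$. By (P2), this vertex and an adjacent one contribute at least~$28$,
and a vertex disjoint from both contributes at least~$1$ more. Thus,
$\|u(r)\|^2\ge28+3\cdot29>112$.
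\end{proof}

By Theorem~\ref{th.SD}, we obtain a smooth surface of degree~$16$ in
characteristic~$3$ with at least, hence exactly, $35$ lines.

\subsection{Thirty lines in characteristic $3$ \rm(cf.\ \cite[\S11]{RS24})}
\label{s.30}
For completeness, we verify the existence in each degree $d=6j-20\ge22$. Consider
the lattice $\bU(3)\oplus\bA_2^{10}(-1)$, with the discriminant group
$(\Z/3)^{12}$. Let $E,F$ be an isotropic basis of $\bU(3)$, $E\cdot F=3$, and let
$h:=E+jF-\rho$, where $\rho$ is the Weyl vector of $\bA_2^{10}$. Then $h^2=d$.
The $20$ simple roots and the ten classes $F-\theta$ have square~$-2$ and
degree~$1$.

Suppose that $r$ satisfies~\eqref{eq.bad}; as above, we can assume that
$r\cdot F=3e\ge0$. Since $r-eh$ is orthogonal to~$F$, its square is not positive,
whence $de^2\le2+4e$ and $e=0$. This case is excluded as in
Lemma~\ref{lem.ample}, with $6$ replaced by~$3$. It remains to apply
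Theorems~\ref{th.NS} and~\ref{th.SD}.

\subsection{Proof of Theorems \ref{th.main}, \ref{th.14}, and \ref{th.16}}
\label{s.proofs}
The bounds in Theorem~\ref{th.main} are Propositions~\ref{prop.10},
\ref{prop.12}, \ref{prop.14}, \ref{prop.16}, and~\ref{prop.18}. A complex surface
of degree~$12$ with $36$ lines is given by \cite[Table~1]{Dpol}, and the other
extremal surfaces are exhibited in \S\S\ref{s.42}--\ref{s.30}.
Theorem~\ref{th.14} follows from Proposition~\ref{prop.14} and \S\ref{s.42}, and
Theorem~\ref{th.16} from Proposition~\ref{prop.16} and \S\ref{s.35}.\qed

\end{document}
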